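\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Putinar--Tener theorem]{Singular values of weighted composition operators via Green's formula and the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
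Putinar and Tener described the essential norm, singular values and eigenfunctions of the weighted composition operator attached to a conformal embedding of one smooth Jordan domain in another.
We give a short and elementary proof of their theorem.
The bound on the singular values comes from Green's formula applied to the distance to the boundary.
The statements about eigenfunctions come from the fact that multiplication by $z$ decreases a certain quadratic form.
This argument treats compact and non-compact operators together, does not assume the Fisher--Micchelli theorem, and extends to show that the $n$th eigenfunction has exactly $n$ zeros.
\end{abstract}
\maketitle

\section{Introduction}

A conformal embedding of one planar domain in another acts on Hardy spaces by pulling back half-differentials.
The exterior powers of this operator appear in Segal's construction of the free fermion conformal field theory \cite{Seg04}, and their norms are products of its singular values.
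With this application in view, Putinar and Tener \cite{PT18} studied embeddings whose image may touch the boundary of the target, in which case the operator is not compact.
They found that much of the picture drawn by Fisher and Micchelli \cite{FM80} for compact restriction operators remains valid.

The purpose of this note is to give a simpler proof of their main result, which we obtain below as Theorem \ref{thmSingular} and Theorem \ref{thmEigen}.

\begin{thmalpha}[Putinar--Tener]\label{thmMain}
Suppose that $\varphi:U\to V$ is univalent, and that $U$, $V$ and $\varphi(U)$ are Jordan domains with $C^\infty$ boundary.
Fix a holomorphic square root of $\varphi'$ and set
$$
W_\varphi:H^2(V)\to H^2(U),\qquad W_\varphi f=(\varphi')^{1/2}\,(f\circ\varphi).
$$
\begin{enumerate}
\item The essential norm $\norm{W_\varphi}_e$ is $1$ if $\partial\varphi(U)$ meets $\partial V$, and $0$ otherwise.
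\item There is a $K>0$ such that $s_n(W_\varphi)\le 1+K/n$ for all $n\ge1$.
\item When $\varphi(U)\ne V$, every eigenvalue of $\abs{W_\varphi}$ is simple.
\item List the eigenvalues of $\abs{W_\varphi}$ above $\norm{W_\varphi}_e$ as $\lambda_0>\lambda_1>\cdots$.
An eigenfunction for $\lambda_n$ has at most $n$ zeros in $V$, counted with multiplicity.
\end{enumerate}
Taking $\varphi$ to be an inclusion gives the same conclusions for the restriction operator $H^2(V)\to H^2(U)$.
\end{thmalpha}

In \cite{PT18}, parts (1) and (2) are proved along the lines of \cite{Sha87}.
The operator is split into two pieces, one of which is shown to be a contraction by the Littlewood--Paley identity and the Schwarz and Schwarz--Pick lemmas, and the essential norm is bounded below using the Julia--Carath\'eodory theorem.
Part (3) rests on a Poisson formula for the squared modulus of an eigenfunction.
Part (4) is deduced from the compact case, that is, from the Fisher--Micchelli theorem (see \cite{FM80,Fis83,GPS03}), by exhausting $\varphi(U)$ from inside.
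The passage to the limit uses a formula for the norms of exterior powers, the convergence of singular values and of spectral projections, and the argument principle.

As in \cite{PT18}, we may pass to the restriction operator $R$ from the unit disk $\D$ to a subdomain $\Omega$.
Our proof then rests on two observations.
The first is that $\dist(z,\partial\Omega)\le 1-\abs z$ on $\Omega$.
Inserted in Green's formula, this bounds $R^*R$ by a diagonal operator, and (2) can be read off.
The second is that the form $\norm{Ru}^2-\lambda^2\norm u^2$ strictly decreases when $u\neq 0$ is multiplied by $z$.
Parts (3) and (4) both follow from this by dividing out zeros of an eigenfunction.
There is no approximation of domains, and the compact case is proved along with the rest.

Several ideas are borrowed.
From \cite{PT18}, which follows \cite{Sha87} and \cite{Fis83} at these points, we keep the use of reproducing kernels to bound the essential norm below, and the plan of proving simplicity by continuing eigenfunctions analytically to a boundary point where they cannot vanish.
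Green's formula underlies the Littlewood--Paley identity, and is a known tool for embedding theorems; see \cite{PTW07}.
Our count of zeros adapts Stein's inertia argument \cite{Ste52} for a companion matrix, which is familiar from the theorems of Schur--Cohn and Krein on zeros of polynomials (for the latter see \cite{EG03}).
Dividing out a zero and comparing $u$ with $zu$ is a standard device for orthogonal polynomials on the circle; see \cite{Lan87}.

Putinar and Tener also expected the stronger bound $\prod_n\max(1,s_n(W_\varphi))<\infty$, which is equivalent to boundedness of the second quantization of $W_\varphi$.
It is not part of Theorem \ref{thmMain}, and we do not address it.
For later work on bounded operators attached to annuli whose boundary curves touch, see \cite{HT25}.

Section \ref{secSingular} contains the reduction to the disk and the proof of (1) and (2).
In Section \ref{secEigen} we prove (3) and (4), and then show as a complement that the number of zeros in (4) is exactly $n$.

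\section{Singular values of the restriction operator}\label{secSingular}

For a Jordan domain $U$ with $C^\infty$ boundary, $H^2(U)$ denotes the closure in $L^2(\partial U,ds/2\pi)$ of the holomorphic functions that are smooth on $\overline U$.
Its elements are regarded as holomorphic functions on $U$ in the usual way.
The factor $2\pi$ is the same for all domains, so it does not affect Theorem \ref{thmMain}, and it makes the monomials an orthonormal basis of $H^2(\D)$.
For a bounded operator $T$ we write $\abs T=(T^*T)^{1/2}$ and
$$
s_n(T)=\inf\{\norm{T-F}:\rank F<n\},\qquad \norm T_e=\lim_{n\to\infty}s_n(T).
$$

We use the smooth Riemann mapping theorem: a biholomorphism $\sigma$ between Jordan domains with $C^\infty$ boundary extends to a $C^\infty$ diffeomorphism of their closures \cite{Bel92}.
By a change of variables, $W_\sigma$ is then unitary.
Given $\varphi$ as in Theorem \ref{thmMain}, choose a Riemann map $\tau:\D\to V$, and put $\sigma=\tau^{-1}\circ\varphi$ and $\Omega=\sigma(U)$.
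Then $\Omega\subseteq\D$ is bounded by a $C^\infty$ Jordan curve $\Gamma$, the map $\sigma:U\to\Omega$ is biholomorphic, and
$$
W_\varphi=\pm W_\sigma RW_\tau,\qquad\text{where}\quad R:H^2(\D)\to H^2(\Omega),\quad Rf=f|_\Omega .
$$
So $s_n(W_\varphi)=s_n(R)$ and $\abs{W_\varphi}=W_\tau^*\abs RW_\tau$, and $W_\tau$ preserves the number of zeros of a function.
Moreover, $\partial\varphi(U)$ meets $\partial V$ if and only if $\Gamma$ meets the unit circle $\T$, and $\varphi(U)=V$ if and only if $\Omega=\D$.
It is therefore enough to prove Theorem \ref{thmMain} for $R$.

\begin{Theorem}\label{thmSingular}
There is a $K>0$ such that $s_n(R)\le1+K/n$ for all $n\ge1$.
The essential norm of $R$ is $1$ if $\Gamma$ meets $\T$, and $0$ otherwise.
\end{Theorem}

\begin{proof}
On $\overline\Omega$, the function $\dist(z,\Gamma)$ is smooth near $\Gamma$, and it is at most $1-\abs z$ because $\Omega\subseteq\D$.
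Multiplying it by a cutoff function equal to $1$ near $\Gamma$, we obtain $\rho\in C^\infty(\overline\Omega)$ such that $0\le\rho\le1-\abs z$, while on $\Gamma$ the function $\rho$ vanishes and has outward normal derivative $-1$.
Let $C=\max\abs{\Delta\rho}$.
For a polynomial $f=\sum c_kz^k$ we have $\Delta\abs f^2=4\abs{f'}^2$, so Green's formula and integration in polar coordinates give
\begin{align*}
\norm{Rf}^2=\frac1{2\pi}\int_\Gamma\abs f^2ds
&=\frac1{2\pi}\int_\Omega\Big(4\rho\abs{f'}^2-\abs f^2\Delta\rho\Big)\,dx\,dy\\
&\le\frac1{2\pi}\int_\D\Big(4(1-\abs z)\abs{f'}^2+C\abs f^2\Big)\,dx\,dy\\
&=\sum_{k\ge0}\Big(\frac{2k}{2k+1}+\frac C{2k+2}\Big)\abs{c_k}^2 .
\end{align*}
Thus $R$ is bounded, and the inequality extends to all $f\in H^2(\D)$.
Applying it on the subspace $z^{n-1}H^2(\D)$, which has codimension $n-1$, we get
$$
s_n(R)\le\Big(1+\frac C{2n}\Big)^{1/2}\le1+\frac C{4n}.
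$$
In particular $\norm R_e\le1$.

If $\Gamma$ misses $\T$, then $\|Rz^k\|$ decays geometrically, so $R$ is Hilbert--Schmidt and $\norm R_e=0$.
Otherwise we may rotate so that $1\in\Gamma$.
Parametrize $\Gamma$ by arclength as $\gamma(s)$, $\abs s\le \ell$, with $\gamma(0)=1$.
Since $\abs\gamma$ is largest at $0$, we have $\gamma'(0)=\pm i$.
The unit vectors $k_r(z)=(1-r^2)^{1/2}/(1-rz)$ tend weakly to $0$ as $r\uparrow1$.
Substitute $s=(1-r)t$, and note that for fixed $t$ we have $(1-r\gamma(s))/(1-r)\to1\mp it$.
By Fatou's lemma,
$$
\liminf_{r\uparrow1}\norm{Rk_r}^2
=\liminf_{r\uparrow1}\frac1{2\pi}\int_{-\ell}^{\ell}\frac{(1-r^2)\,ds}{\abs{1-r\gamma(s)}^2}
\ge\frac1{2\pi}\int_{-\infty}^\infty\frac{2\,dt}{1+t^2}=1 .
$$
If $F$ has finite rank then $\norm{Fk_r}\to0$, so $\norm{R-F}\ge1$.
Hence $\norm R_e=1$.
\end{proof}

\begin{Remark}
Question 4.3 of \cite{PT18} asks for a proof of these facts about restriction operators that avoids weighted composition operators.
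The argument above is such a proof when the larger domain is the disk.
In general it uses them only for the unitary change of variables made at the outset.
\end{Remark}

\section{Eigenfunctions and the Fisher--Micchelli phenomenon}\label{secEigen}

If $\Omega=\D$ then $R$ is the identity, and parts (3) and (4) of Theorem \ref{thmMain} are vacuous.
We assume from now on that $\Omega\ne\D$.
Then $\Gamma$ and $\T$ are distinct Jordan curves, so neither contains the other.
Thus $\Gamma$ contains an arc lying in $\D$, and there is a point $a\in\T\setminus\Gamma$.

Let $\lambda$ be an eigenvalue of $\abs R$.
It is positive, since $R$ is injective.
Consider the continuous quadratic form
$$
Q(u)=\norm{Ru}^2-\lambda^2\norm u^2=\langle(R^*R-\lambda^2)u,u\rangle,\qquad u\in H^2(\D).
$$
We need two properties of $Q$.
First, since $R^*R-\lambda^2$ is self-adjoint,
\begin{equation}\label{eqnNull}
Q(u+f)=Q(u)\qquad\text{whenever }\abs Rf=\lambda f.
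\end{equation}
Second, since $\norm{zu}=\norm u$ and a non-zero $u$ cannot vanish on an arc in $\D$,
\begin{equation}\label{eqnShift}
Q(u)-Q(zu)=\frac1{2\pi}\int_{\Gamma\cap\D}(1-\abs z^2)\abs u^2ds>0\qquad\text{whenever }u\ne0.
\end{equation}
(The equality is clear for polynomials, and extends by continuity.)

\begin{Theorem}\label{thmEigen}
Suppose that $\Omega\ne\D$.
\begin{enumerate}
\item Every eigenvalue of $\abs R$ is simple.
\item Let $\lambda_0>\lambda_1>\cdots$ be the eigenvalues of $\abs R$ above $\norm R_e$, with eigenfunctions $f_0,f_1,\ldots$.
Then $f_n$ has at most $n$ zeros in $\D$, counted with multiplicity.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $\abs Rf=\lambda f$.
Pairing $\lambda^2f=R^*Rf$ with the reproducing kernel of $H^2(\D)$ gives
$$
\lambda^2f(z)=\frac1{2\pi}\int_\Gamma\frac{(Rf)(w)}{1-z\overline w}\,ds(w),\qquad z\in\D.
$$
As $\abs{1-a\overline w}=\abs{a-w}$ is bounded away from zero on $\Gamma$, this formula continues $f$ holomorphically to a neighborhood of $a$.
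If $f(a)=0$, then $u=f/(z-a)$ lies in $H^2(\D)$, and by \eqref{eqnNull}
$$
Q(zu)=Q(au+f)=Q(au)=Q(u).
$$
By \eqref{eqnShift} this forces $u=0$, and so $f=0$.
The linear functional $f\mapsto f(a)$ is therefore injective on the eigenspace, which must have dimension one.

(2) Take $\lambda=\lambda_n$.
The spectrum of $\abs R$ above its essential norm consists of isolated eigenvalues, and these are simple by (1).
By the spectral theorem, $Q\le0$ on $\{f_0,\ldots,f_{n-1}\}^\perp$.
Hence any subspace on which $Q$ is positive definite has dimension at most $n$.

Suppose that $f_n$ has at least $m\ge1$ zeros in $\D$.
Then $f_n=qg$, where $g\in H^2(\D)$ and $q$ is a polynomial of degree $m$ with all its roots in $\D$.
On the space of polynomials of degree less than $m$, let $A$ be multiplication by $z$ modulo $q$.
Since $q(A)=0$, the eigenvalues of $A$ lie in $\D$, so $A^k\to0$.
The functions $zpg$ and $(Ap)g$ differ by a scalar multiple of $qg=f_n$, so $Q(zpg)=Q((Ap)g)$ by \eqref{eqnNull}.
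For $p\ne0$, repeated use of \eqref{eqnShift} now gives
$$
Q(pg)>Q\big((Ap)g\big)\ge Q\big((A^2p)g\big)\ge\cdots\longrightarrow0 .
$$
Thus $Q$ is positive definite on the $m$-dimensional space $\{pg:\deg p<m\}$, and $m\le n$.
\end{proof}

This completes the proof of Theorem \ref{thmMain}.

For compact $R$, Fisher and Micchelli showed that $f_n$ has exactly $n$ zeros.
An exhaustion argument retains only the upper bound, as zeros might escape to the boundary in the limit.
The form $Q$ gives the exact count in general.
For this complement we use the canonical factorization of $H^2$ functions, and Beurling's theorem that the polynomial multiples of a non-zero $f\in H^2(\D)$ with inner factor $I$ are dense in $IH^2(\D)$ (see \cite[Ch.~2 and 7]{Dur70}).

\begin{Proposition}\label{propExact}
In Theorem \ref{thmEigen}, the function $f_n$ has exactly $n$ zeros in $\D$.
\end{Proposition}

\begin{proof}
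Keep $\lambda=\lambda_n$, and write $f_n=BSF$, where $B$ is a Blaschke product of degree $m\le n$, $S$ is singular inner and $F$ is outer.

Suppose that $S$ is not constant.
Then $S=\theta^{n+1}$ for a non-constant inner function $\theta$.
For $u\in H^2(\D)$, the functions $\theta(rz)u(z)$ converge to $\theta u$ in $H^2(\D)$ as $r\uparrow1$, so $\abs{R(\theta u)}\le\abs{Ru}$ almost everywhere on $\Gamma$.
Since $\abs\theta<1$ on $\Gamma\cap\D$ and $\norm{\theta u}=\norm u$, we get $Q(\theta u)<Q(u)$ for $u\ne0$.
We may therefore repeat the proof of Theorem \ref{thmEigen}(2) with $q=z^{n+1}$ and $g=BF$, using $p(\theta)g$ in place of $pg$.
It shows that $Q$ is positive definite on the $(n+1)$-dimensional space $\{p(\theta)g:\deg p\le n\}$, which is impossible.

So $S$ is constant, and the polynomial multiples of $f_n$ are dense in $BH^2(\D)$, a subspace of codimension $m$.
For a constant $c$ and a polynomial $p$, \eqref{eqnNull} and \eqref{eqnShift} give
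$$
Q\big((c+zp)f_n\big)=Q(zpf_n)\le Q(pf_n).
$$
By induction on the degree, $Q\le0$ on all polynomial multiples of $f_n$, and hence on $BH^2(\D)$.
But $Q$ is positive definite on $\Span\{f_0,\ldots,f_{n-1}\}$, so $n\le m$.
\end{proof}

\end{document}
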